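# The Parametrised Complexity of Finding Induced Substructures of Unbounded Arity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strong embedding problem asks whether a small relational structure $A$ occurs as an induced substructure of a large structure $B$. Chen, Thurley, and Weyer (ICALP 2008) classified its complexity for all recursively enumerable pattern classes of bounded arity. We remove the bound on the arity. The problem is solvable in polynomial time if the non-unary patterns have bounded fractional edge-cover number $\rho^*$, and it is W[1]-hard otherwise. The same criterion governs the counting version.

Hardness holds pattern by pattern: finding any non-unary structure $A$ is at least as hard as finding a clique on $\Omega(\rho^*(A))$ vertices, with constants independent of the vocabulary. We also classify the detection of induced sub-hypergraphs of unbounded rank.

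Our main tool encodes a system of constraints in a blow-up of an arbitrary pattern. A parity invariant restricts the unintended copies of the pattern, and a halving argument ensures that each of them still contains a solution.

## 1 Introduction

A *strong embedding* of a relational structure $A$ (the *pattern*) into a structure $B$ (the *host*) is an injective map that preserves every relation and its complement. For graphs, finding one is the induced subgraph isomorphism problem. Given a class $\mathcal A$ of structures, let $\mathrm{StrEmb}(\mathcal A)$ be the problem of deciding whether a pattern $A\in\mathcal A$ strongly embeds into a host $B$. Let $\#\mathrm{StrEmb}(\mathcal A)$ be the problem of counting the strong embeddings.

Chen, Thurley, and Weyer [CTW08] classified both problems for classes of *bounded arity*. Patterns with only unary relations are always easy. If the other patterns have bounded size, then both problems are solvable in polynomial time. Otherwise they are W[1]-hard and #W[1]-hard, respectively.

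Without a bound on the arity, size is the wrong criterion. If one tuple of $A$ lists all its elements, for example, then it suffices to try every tuple of $B$. For homomorphisms, the passage to unbounded arity has been studied in depth [GM14, Mar13]. For strong embeddings, to our knowledge, it has remained open.

> Which classes $\mathcal A$, of arbitrary arity, make $\mathrm{StrEmb}(\mathcal A)$ tractable?

The answer is given by the *fractional edge-cover number* $\rho^*$, whose definition we recall in Section 3.

**Main Theorem 1.** *Let $\mathcal A$ be a recursively enumerable class of finite relational structures.*

- *If $\rho^*$ is bounded on the members of $\mathcal A$ of arity at least two, then $\mathrm{StrEmb}(\mathcal A)$ and $\#\mathrm{StrEmb}(\mathcal A)$ are solvable in polynomial time.*
- *Otherwise, $\mathrm{StrEmb}(\mathcal A)$ is W[1]-hard and $\#\mathrm{StrEmb}(\mathcal A)$ is #W[1]-hard.*

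The first item follows from an algorithm of Grohe and Marx [GM14]. Our contribution is the second item, which comes from a reduction that works for each pattern separately.

**Main Theorem 2.** *There are a constant $\rho_0$ and a computable function $f$ with the following property. Let $A$ be a structure of arity at least two with $\rho^*(A)\ge\rho_0$, and let $1\le\ell\le\rho^*(A)/9$. From $A$, $\ell$, and an $n$-vertex graph $G$, one can compute in time $f(A)\cdot n^6$ a structure $B$ such that $A$ strongly embeds into $B$ if and only if $G$ has an $\ell$-clique.*

Our last result concerns hypergraphs. Let $\mathrm{IndSub}(\mathcal H)$ be the problem of deciding whether a host hypergraph has an induced sub-hypergraph isomorphic to a given $H\in\mathcal H$.

**Main Theorem 3.** *Let $\mathcal H$ be a recursively enumerable class of hypergraphs. If $\rho^*$ is bounded on $\mathcal H$, then $\mathrm{IndSub}(\mathcal H)$ is fixed-parameter tractable. Otherwise it is W[1]-hard.*

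**Discussion of our results for structures.** A structure of arity $r\ge1$ satisfies $|A|/r\le\rho^*(A)\le|A|$, so Main Theorem 1 contains the dichotomy of [CTW08]. On the easy side, it covers classes of unbounded size and unbounded integral edge-cover number [GM14, Example 4.2]. On the hard side, it covers for instance the projective planes, with one tuple for each line. Any two points share a tuple, but a plane of order $q$ has $\rho^*>q$.

Main Theorem 2 also locates the exponent of every fixed pattern with $\rho^*(A)\ge\rho_0$. The pattern can be found in time $\|B\|^{\rho^*(A)+O(1)}$. An $O(\|B\|^c)$ algorithm with $c\ge1$ would find cliques of size $\lfloor\rho^*(A)/9\rfloor$ in time $O(n^{6c})$. The exponent is therefore $\Theta(\rho^*(A))$, provided that the exponent of $\ell$-Clique grows linearly in $\ell$.

As in [CTW08], the host may be any structure over the vocabulary of the pattern. Our hosts use tuples with repeated entries and need not be symmetric. Hence we make no claim about hosts restricted to undirected graphs or to uniform hypergraphs.

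**Discussion of our result for hypergraphs.** Bressan, Brinkmann, Dell, Roth, and Wellnitz [BBDRW25] proved that *counting* induced sub-hypergraphs is fixed-parameter tractable for bounded $\rho^*$. For unbounded $\rho^*$ they proved a lower bound with exponent $\Omega(\sqrt[4]{\rho^*})$ under the Exponential Time Hypothesis (ETH). We show that already *deciding* is hard, by a reduction from cliques of size $\lfloor\rho^*/2\rfloor$. Refutations of ETH have recently been announced (see the account in [Fis26]). None of our results relies on it.

### Organisation of the paper

Section 2 outlines the proofs, and Section 3 fixes notation. Section 4 shows how to encode constraints in a blow-up of a pattern. Section 5 proves Main Theorems 1 and 2, and Section 6 proves Main Theorem 3.

### Related work

**Induced patterns in graphs.** Dalirrooyfard, Vuong, and Vassilevska Williams [DVV19] showed that every induced $k$-vertex pattern is as hard as a clique of size $\Omega(\sqrt k)$, assuming Hadwiger's conjecture. Without that assumption, Dalirrooyfard and Vassilevska Williams [DV22] obtained size $\Omega(k^{1/4})$. Manurangsi, Rubinstein, and Schramm [MRS21] derived an $n^{\Omega(k)}$ lower bound from a strong planted clique hypothesis.

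**Patterns of unbounded arity.** Grohe and Marx [GM14] bounded the number of solutions of a constraint satisfaction problem in terms of $\rho^*$. Atserias, Grohe, and Marx [AGM13] showed that this bound is attained by product instances built from a fractional independent set. Both our reductions start from these instances.

## 2 Technical overview

Lower bounds for counting usually isolate one term of a linear combination of counts, as in [BBDRW25]. This relies on cancellation, which a decision oracle does not provide. We must instead construct hosts that contain no copy of the pattern at all when the input has no solution.

### 2.1 Blow-ups and unintended copies

Let $\eta$ be an optimal fractional independent set of $A$, so that its total weight is $\rho^*(A)$. Replace each element $v$ by about $n^{\eta(v)}$ clones. Each tuple of $A$ then has about $n$ copies at most, while there are about $n^{\rho^*(A)}$ ways to choose one clone of every element.

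We view such a choice as an assignment of values to variables. To forbid a combination of values, we insert or delete tuples on the corresponding clones.

The difficulty is that a copy of $A$ need not choose one clone of every element. It may use many clones of one element and avoid others entirely. It may also use the modified tuples in place of genuine ones. In a hypergraph, edges larger than all edges of the pattern rule this out (Section 6). In a structure, the vocabulary is fixed, and $A$ may already use every available kind of tuple.

### 2.2 Shadows and halving

We first associate with each structure a graph, its *shadow*, and allow only modifications that leave the shadow unchanged. Every copy of $A$ must then meet every twin class of the shadow. For one of the two kinds of twins, the singleton classes carry at least half of the weight of $\eta$. These elements become our variables.

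It remains to prevent a copy from exploiting the modifications. Each choice of one element per twin class gives a binary word that records which tuples are present. We construct a lexicographic order on these words such that two properties hold. Every copy of $A$ contains a word that is at most a certain threshold, and violating a constraint pushes a word above that threshold. This is possible provided that we avoid $|A|\log|A|$ of the available modifications. Enough of them remain to encode a clique of size $\Omega(\rho^*(A))$.

## 3 Preliminaries

**Notation.** We write $[m]=\{1,\dots,m\}$, and logarithms are binary. For a weight function $\eta$ we put $\eta(X)=\sum_{v\in X}\eta(v)$. Maps act on tuples entry by entry. The *support* of a tuple is the set of its entries. Binary words are compared lexicographically, with $0<1$, and $\oplus$ denotes bitwise addition modulo 2. The letter $f$ stands for a computable function that may differ between statements. Running times refer to the word RAM.

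**Structures and hypergraphs.** A structure $A$ has a finite universe $V(A)$, a finite vocabulary of symbols of positive arity, and a relation $Q^A\subseteq V(A)^{\mathrm{ar}(Q)}$ for each symbol $Q$. The *arity* of $A$ is the largest arity in its vocabulary. Relations are given as lists of tuples, and we put
$$|A|=|V(A)|,\qquad \|A\|=|A|+\sum_Q \mathrm{ar}(Q)\,(|Q^A|+1).$$

Let $B$ have the same vocabulary. A map $h\colon V(A)\to V(B)$ is a *homomorphism* if $t\in Q^A$ implies $h(t)\in Q^B$. It is a *strong embedding* if it is injective and $t\in Q^A\Leftrightarrow h(t)\in Q^B$ holds for all $Q$ and $t$.

A hypergraph is a pair $H=(V,E)$, where $E$ is a family of non-empty subsets of the finite set $V$. The sub-hypergraph $H[U]$ *induced* by $U\subseteq V$ consists of $U$ and all edges contained in $U$. The *edges* of a structure are the supports of the tuples in its relations.

**Fractional covers.** Consider a hypergraph or structure with universe $V$, and for this definition add all singletons to its edges. Its *fractional edge-cover number* $\rho^*$ is the least total weight of a non-negative weighting of the edges in which the edges at each element have weight at least 1.

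A *fractional independent set* is a function $\eta\colon V\to[0,1]$ with $\eta(e)\le1$ for every edge $e$. By linear programming duality, $\rho^*$ is the maximum of $\eta(V)$, and a rational maximiser is computable. In a structure $A$ of arity $r\ge1$, the constant function $1/r$ is a fractional independent set. Hence
$$|A|\le r\,\rho^*(A).\tag{1}$$

**Constraint systems.** A *constraint system* on $V$ assigns a non-empty finite domain $D_v$ to each $v\in V$. For $S\subseteq V$ we write $D_S=\prod_{v\in S}D_v$. The system also has a family of *scopes* $S\subseteq V$, each with a relation $C_S\subseteq D_S$. An assignment $\alpha\in D_V$ *violates* $S$ if $\alpha|_S\notin C_S$. It is a *solution* if it violates no scope.

The pairs $(v,d)$ with $d\in D_v$ are the *clones* of $v$, and we put $\pi(v,d)=v$. Each $\beta\in D_S$ defines a map $\hat\beta\colon v\mapsto(v,\beta(v))$ on $S$.

**Parametrised complexity.** The parameter of our problems is the encoding length of the pattern. Deciding whether a graph has an $\ell$-clique is W[1]-complete, and counting $\ell$-cliques is #W[1]-complete; see [FG06]. Our hardness results use many-one reductions for decision and Turing reductions for counting.

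## 4 Encoding constraints in a blow-up

The goal of this section is the following theorem.

**Theorem 4.1 (Simulation).** *Let $A$ be a structure of arity $r\ge2$ with universe $V$ of size $k$, and let $\eta\colon V\to\mathbb Q_{\ge0}$. One can compute a set $W\subseteq V$ with $\eta(W)\ge\eta(V)/2$ and a family of at most*
$$\frac{k\log k}{2^{r-1}-1}$$
*subsets of $W$, called* blocked, *such that the following holds.*

*Call a set $S\subseteq W$* free *if $2\le|S|\le r$ and $S$ is not blocked. Let $I$ be a constraint system on $V$ whose scopes are free and in which $|D_v|=1$ for all $v\notin W$. Let $N$ be an upper bound on $|D_v|^2$ for all $v$, and on $|D_S|$ for all scopes $S$ and all edges $S$ of $A$. Then one can compute in time $f(A)\cdot N$ a structure $B$ on the set of clones such that:*

1. *$A$ strongly embeds into $B$ if and only if $I$ has a solution;*
2. *the number of strong embeddings $h$ of $A$ into $B$ for which $\pi\circ h$ is bijective equals $|\mathrm{Aut}(A)|$ times the number of solutions of $I$.*

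Throughout the section, we fix $A$, $\eta$, and a symbol $R$ of arity $r$.

### 4.1 Switches, shadows, and twins

If an $r$-tuple $t$ has support $\{x,y\}$ with $x\ne y$, let $\tilde t$ be the tuple obtained by exchanging $x$ and $y$.

**Definition 4.2 (Switch).** A *switch* is a set of $r$-tuples of one of two forms: $\{t\}$, where the support of $t$ has at least three elements, or $\{t,\tilde t\}$, where the support of $t$ has exactly two elements. The *support* of the switch is that of $t$. To *toggle* a switch in a structure $B$ is to replace $R^B$ by its symmetric difference with the switch.

Distinct switches are disjoint. A two-element set is the support of $(2^r-2)/2$ switches. A set of size $q$ with $3\le q\le r$ is the support of at least $q!\,q^{r-q}\ge2^{r-1}$ switches. Therefore,
$$\text{every set $S$ with }2\le|S|\le r\text{ is the support of at least }2^{r-1}-1\text{ switches.}\tag{2}$$

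**Definition 4.3 (Shadow).** Let $B$ be a structure over the vocabulary of $A$, and let $\kappa\in\{0,1\}$. For distinct $x,y\in V(B)$, let $M^\kappa_B(x,y)$ be the number of tuples in $R^B$ with support $\{x,y\}$, taken modulo 2. Put $M^\kappa_B(x,x)=\kappa$. The symmetric matrix $M^\kappa_B$ is the *$\kappa$-shadow* of $B$.

Strong embeddings preserve the entries of the shadow, and toggling a switch does not change them. Two elements of $A$ are *$\kappa$-twins* if their rows in $M^\kappa_A$ are equal. The classes of this equivalence relation are the *$\kappa$-classes*.

The next lemma records two standard facts about twins in graphs.

**Lemma 4.4 (Twin classes).**

1. *Every element of $A$ forms a singleton $\kappa$-class for at least one $\kappa\in\{0,1\}$.*
2. *Suppose that $\varphi\colon V\to V$ satisfies $M^\kappa_A(\varphi(u),\varphi(v))=M^\kappa_A(u,v)$ for all $u,v$. Then $\varphi$ maps each $\kappa$-class into a single $\kappa$-class, and the resulting map on classes is a permutation.*

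*Proof.* For the first item, write $M$ for the off-diagonal entries, which do not depend on $\kappa$. Suppose that $u$ has a 0-twin $v\ne u$ and a 1-twin $w\ne u$. Then $M(u,v)=0$ and $M(u,w)=1$, so $v\ne w$. Comparing rows gives $M(v,w)=M(u,w)=1$ and $M(w,v)=M(u,v)=0$. This contradicts symmetry.

For the second item, suppose that $\varphi(u)$ and $\varphi(v)$ are $\kappa$-twins. Then for every $w$,
$$M^\kappa_A(u,w)=M^\kappa_A(\varphi(u),\varphi(w))=M^\kappa_A(\varphi(v),\varphi(w))=M^\kappa_A(v,w),$$
so $u$ and $v$ are $\kappa$-twins. Now assign to each class $C$ the set of classes that $\varphi(C)$ meets. These sets are non-empty and, as just shown, pairwise disjoint. There are as many of them as there are classes. Hence each has exactly one member, and together they contain every class. ∎

By the first item, we can fix $\kappa$ such that the set
$$W=\{v\in V:\{v\}\text{ is a $\kappa$-class}\}$$
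satisfies $\eta(W)\ge\eta(V)/2$. From now on we omit $\kappa$ from the notation.

### 4.2 A halving lemma for sets of words

Among any $L$ distinct binary words, one is distinguished from all the others by at most $\log L$ coordinates. This is the halving argument for witness sets; see [KLRS96]. We need a variant for $L$ *sets* of words, because a twin class offers several representatives and we cannot control which of them a copy uses.

For a non-empty set $\mathcal W\subseteq\{0,1\}^m$ and a word $c\in\{0,1\}^m$, define
$$\delta_c(\mathcal W)=\min\{w\oplus c: w\in\mathcal W\}.$$

**Lemma 4.5 (Halving).** *For all non-empty sets $\mathcal W_1,\dots,\mathcal W_L\subseteq\{0,1\}^m$, one can compute a word $c$ such that $\max_i\delta_c(\mathcal W_i)$ has at most $\log L$ ones.*

*Proof.* The first $j$ bits of $\delta_c(\mathcal W_i)$ depend only on $c_1,\dots,c_j$. Let $I_j$ be the set of indices $i$ for which this prefix is largest, so that $I_0=[L]$. We choose the bits of $c$ from left to right.

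Suppose that $c_1,\dots,c_{j-1}$ have been chosen. For $i\in I_{j-1}$, let $\mathcal W_i'$ consist of the words $w\in\mathcal W_i$ for which $w\oplus c$ and $\delta_c(\mathcal W_i)$ agree in the first $j-1$ bits. This set is non-empty. For $b\in\{0,1\}$, put
$$J_b=\{i\in I_{j-1}: w_j=b\text{ for all }w\in\mathcal W'_i\}.$$
The sets $J_0$ and $J_1$ are disjoint, so we can choose $c_j$ with $|J_{1-c_j}|\le|I_{j-1}|/2$.

For $i\in I_{j-1}$, the $j$-th bit of $\delta_c(\mathcal W_i)$ is 1 exactly when $i\in J_{1-c_j}$. If this set is empty, then the $j$-th bit of the maximum is 0 and $I_j=I_{j-1}$. Otherwise that bit is 1 and $I_j=J_{1-c_j}$. As $I_m$ is non-empty, the second case occurs at most $\log L$ times. ∎

### 4.3 Blocked and free sets

Let $s$ be the number of twin classes. List the switches with entries in $[s]$ as $P_1,\dots,P_m$, and choose a tuple $p_j\in P_j$ for each $j$. For a structure $B$ and an injection $\psi\colon[s]\to V(B)$, define the word $w_B(\psi)\in\{0,1\}^m$ by
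$$w_B(\psi)_j=1\iff\psi(p_j)\in R^B.$$

A *labelling* is a bijection $\sigma$ from $[s]$ to the twin classes. A *$\sigma$-transversal* is a map $\psi\colon[s]\to V$ with $\psi(i)\in\sigma(i)$ for all $i$. Let $\mathcal W_\sigma$ be the set of words $w_A(\psi)$ of all $\sigma$-transversals $\psi$.

Apply Lemma 4.5 to these $s!$ sets. We obtain a word $c$ and a labelling $\sigma_0$ such that $z=\delta_c(\mathcal W_{\sigma_0})$ has at most $\log s!\le k\log k$ ones and
$$\delta_c(\mathcal W_\sigma)\le z\qquad\text{for every labelling }\sigma.\tag{3}$$

For $v\in W$, let $i_v$ be the index with $\sigma_0(i_v)=\{v\}$. Consider a set $S\subseteq W$ with $2\le|S|\le r$. We declare $S$ *blocked* if $z_j=1$ for every switch $P_j$ with support $\{i_v:v\in S\}$. By (2), at most $k\log k/(2^{r-1}-1)$ sets are blocked.

If $S$ is free, fix an index $j(S)$ such that $z_{j(S)}=0$ and $P_{j(S)}$ has support $\{i_v:v\in S\}$. Let $T_S$ be the switch with support $S$ obtained from $P_{j(S)}$ by replacing each $i_v$ with $v$.

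Every $\sigma_0$-transversal $\psi$ maps $i_v$ to $v$ for all $v\in W$. Thus $\psi(P_{j(S)})=T_S$, and the bit $w_A(\psi)_{j(S)}$ is the same for all such $\psi$. One of them satisfies $w_A(\psi)\oplus c=z$. Consequently,
$$(w_A(\psi)\oplus c)_{j(S)}=0\qquad\text{for every free $S$ and every $\sigma_0$-transversal }\psi.\tag{4}$$

### 4.4 The host

*Proof of Theorem 4.1.* All the objects above can be computed from $A$ and $\eta$ by exhaustive search. Given $I$, order each domain arbitrarily. Starting from empty relations on the set of clones, build $B$ in three steps.

1. For every symbol $Q$, every $t\in Q^A$ with support $e$, and every $\beta\in D_e$, insert $\hat\beta(t)$ into $Q^B$.
2. If $\kappa=1$, then for all $v$ and all $d<d'$ in $D_v$, insert $((v,d),(v,d'),\dots,(v,d'))$ into $R^B$.
3. For every scope $S$ and every $\beta\in D_S\setminus C_S$, toggle the switch $\hat\beta(T_S)$.

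This takes time $f(A)\cdot N$. The switches in Step 3 have distinct supports, so no tuple is toggled twice.

**Claim 4.6.** *We have $M_B(x,y)=M_A(\pi(x),\pi(y))$ for all clones $x,y$.*

*Proof of the claim.* Step 3 does not change the shadow, so we consider $B$ after Step 2. If $\pi(x)\ne\pi(y)$, then $\pi$ is a bijection from the tuples of $R^B$ with support $\{x,y\}$ to the tuples of $R^A$ with support $\{\pi(x),\pi(y)\}$. If $x$ and $y$ are distinct clones of one element, then exactly $\kappa$ tuples of $R^B$ have support $\{x,y\}$, so both sides equal $\kappa$. The same value occurs for $x=y$ by definition. ◁

**Claim 4.7.** *Let $\alpha\in D_V$, let $Q$ be a symbol, and let $t\in V^{\mathrm{ar}(Q)}$. The equivalence $t\in Q^A\Leftrightarrow\hat\alpha(t)\in Q^B$ fails if and only if $Q=R$ and $t\in T_S$ for some scope $S$ violated by $\alpha$.*

*Proof of the claim.* The equivalence holds after Step 1. The tuples of Step 2 contain two clones of one element, so none of them equals $\hat\alpha(t)$. Finally, $\hat\alpha(t)$ belongs to $\hat\beta(T_S)$ exactly when $t\in T_S$ and $\beta=\alpha|_S$. ◁

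By Claim 4.7, $\hat\alpha$ is a strong embedding whenever $\alpha$ is a solution. The next claim gives the converse.

**Claim 4.8.** *For every strong embedding $h$ of $A$ into $B$, there is a solution $\alpha$ such that $\hat\alpha(W)$ is contained in the image of $h$.*

*Proof of the claim.* Put $\varphi=\pi\circ h$. By Claim 4.6,
$$M_A(\varphi(u),\varphi(v))=M_B(h(u),h(v))=M_A(u,v)\qquad\text{for all }u,v\in V.$$
By Lemma 4.4, there is a labelling $\sigma$ with $\varphi(\sigma(i))\subseteq\sigma_0(i)$ for all $i$. By (3), there is a $\sigma$-transversal $\psi$ with
$$w_A(\psi)\oplus c\le z.\tag{5}$$

The map $\psi'=\varphi\circ\psi$ is a $\sigma_0$-transversal. In particular, it is injective and its image contains $W$. We can therefore choose $\alpha\in D_V$ with $\hat\alpha\circ\psi'=h\circ\psi$, and then $\hat\alpha(W)$ lies in the image of $h$. Since $h$ is a strong embedding,
$$w_A(\psi)=w_B(h\circ\psi)=w_B(\hat\alpha\circ\psi').$$

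Recall that $T_S=\psi'(P_{j(S)})$. Hence the tuple $\psi'(p_j)$ belongs to $T_S$ exactly when $j=j(S)$. By Claim 4.7, the words $w_A(\psi)$ and $w_A(\psi')$ thus differ precisely at the positions $j(S)$ of the scopes violated by $\alpha$.

By (4), the word $w_A(\psi')\oplus c$ is zero at each of these positions. If $\alpha$ violated some scope, we would get
$$w_A(\psi)\oplus c\;>\;w_A(\psi')\oplus c\;\ge\;\delta_c(\mathcal W_{\sigma_0})\;=\;z,$$
contradicting (5). Hence $\alpha$ is a solution. ◁

This proves the first item of the theorem.

For the second item, suppose that $\pi\circ h$ is bijective. The image of $h$ is then $\hat\alpha(V)$ for a unique $\alpha\in D_V$. The solution provided by Claim 4.8 agrees with $\alpha$ on $W$. It also agrees with $\alpha$ outside $W$, where the domains are singletons. So $\alpha$ is a solution. Conversely, for each solution $\alpha$, the set $\hat\alpha(V)$ induces a copy of $A$ and is the image of exactly $|\mathrm{Aut}(A)|$ strong embeddings. ∎

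## 5 Complexity classification for StrEmb

### Proof of Main Theorem 1: upper bounds

Suppose first that all symbols of $A$ are unary. The *type* of an element is the set of relations that contain it. If a type occurs $a$ times in $A$ and $b$ times in $B$, then its elements can be mapped in $b(b-1)\cdots(b-a+1)$ ways. The number of strong embeddings is the product of these numbers over the types occurring in $A$.

For the other patterns we use [GM14, Theorem 3.5]: the solutions of a constraint satisfaction instance of size $M$, with explicitly listed relations and a constraint hypergraph of fractional edge-cover number $\rho$, can be listed in time $M^{\rho+O(1)}$.

Take the variables $V(A)$ and the domain $V(B)$. Add the constraint $(t,Q^B)$ for each $t\in Q^A$, and a trivial unary constraint for each variable. The solutions are the homomorphisms from $A$ to $B$, so we can list these in time $(\|A\|\cdot\|B\|)^{\rho^*(A)+O(1)}$.

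For each homomorphism, test whether it is injective and whether every tuple of $B$ within its image comes from a tuple of $A$. This counts the strong embeddings in polynomial time when $\rho^*$ is bounded. ∎

### Proof of Main Theorem 2

Let $A$ have arity $r\ge2$, put $\rho=\rho^*(A)$, and compute an optimal fractional independent set $\eta$. Theorem 4.1 gives a set $W$ with $\eta(W)\ge\rho/2$. Both $r$ and $r\log r$ are at most $2(2^{r-1}-1)$. By (1), the number $b$ of blocked sets therefore satisfies
$$b\le\frac{r\rho\log(r\rho)}{2^{r-1}-1}\le2\rho\log(2\rho).\tag{6}$$
This bound does not depend on the arity.

We first form groups of elements, each able to store one vertex of $G$. Two groups must fit into a single tuple, so we raise the small weights. Define
$$a(v)=\min\{1,\;3\eta(v)+3/r\}.$$
Then $a(v)\ge\eta(v)$ for all $v$, and $a(e)\le6$ for every edge $e$ of $A$.

Go through $W$ in any order, and close a group as soon as its $a$-weight reaches 1. Discard the leftover elements, whose total $a$-weight is less than 1. Every group $X$ satisfies
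$$1\le a(X)<2\qquad\text{and}\qquad|X|\le\lceil r/3\rceil\le r/2.$$
There are more than $\rho/4-1/2$ groups. The union of two distinct groups has between 2 and $r$ elements, so it is either free or blocked.

The next claim finds a clique minor in the graph of free unions. Routing a clique through a minor is a standard step; compare [DV22].

**Claim 5.1.** *If $\rho$ is at least a universal constant $\rho_0$ and $\ell\le\rho/9$, then there are distinct groups $X_1,Y_1,\dots,X_\ell,Y_\ell$ such that:*

- *$X_i\cup Y_i$ is free for every $i$;*
- *for all $i<j$, there is a $Z_{ij}\in\{X_i,Y_i\}$ for which $Z_{ij}\cup X_j$ is free.*

*Proof of the claim.* Form a graph on the groups by joining two groups if their union is blocked. It has at most $b$ edges. Put $\Delta=\rho^{1/3}$ and delete all vertices of degree greater than $\Delta$. There are at most $2b/\Delta$ of them.

In the remaining graph, each vertex is within distance two of at most $\Delta^2$ other vertices. Greedily form disjoint pairs of vertices at distance at least three. When this stops, at most $\Delta^2+1$ vertices are unpaired. By (6), the number of pairs is at least
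$$\frac12\Bigl(\frac\rho4-\frac12-\frac{2b}\Delta-\Delta^2-1\Bigr)\ge\frac\rho8-O(\rho^{2/3}\log\rho).$$
This is at least $\rho/9$ for large $\rho$. Take $\ell$ of the pairs as $(X_i,Y_i)$. The two members of a pair are non-adjacent and have no common neighbour in the remaining graph, which gives both properties. ◁

We now define a constraint system. If $v$ belongs to one of the $2\ell$ chosen groups, let $|D_v|=\lceil n^{a(v)}\rceil$. Otherwise let $|D_v|=1$. Each chosen group $X$ has $|D_X|\ge n$, so we can fix an injective encoding of the vertices of $G$ by elements of $D_X$. The constraints are as follows.

- On $X_i\cup Y_i$: both groups encode a vertex of $G$, and it is the same vertex.
- On $Z_{ij}\cup X_j$, for $i<j$: the two groups encode adjacent vertices of $G$.

The scopes are free and pairwise distinct. The solutions correspond bijectively to the ordered $\ell$-cliques of $G$.

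Finally, $|D_S|\le2^{|S|}n^{a(S)}$ for every $S\subseteq V(A)$. Edges have $a$-weight at most 6, scopes have $a$-weight less than 4, and single elements have $a$-weight at most 1. Theorem 4.1 thus applies with $N=2^rn^6$ and produces the required host. ∎

### Proof of Main Theorem 1: lower bounds

Let $(G,\ell)$ be an instance of Clique. Enumerate $\mathcal A$ until a structure $A$ of arity at least two with $\rho^*(A)\ge\max\{\rho_0,9\ell\}$ appears. The time needed and the size of $A$ are bounded by a computable function of $\ell$. Main Theorem 2 now gives a parametrised many-one reduction to $\mathrm{StrEmb}(\mathcal A)$.

For counting, we use the same host $B$ and the usual inclusion–exclusion over colours. For $U\subseteq V(A)$, let $B_U$ be the substructure of $B$ induced by the clones of the elements outside $U$. Let $m_U$ be the number of strong embeddings of $A$ into $B_U$. The sum
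$$\sum_{U\subseteq V(A)}(-1)^{|U|}\,m_U$$
counts the strong embeddings $h$ for which $\pi\circ h$ is surjective, and hence bijective. By the second item of Theorem 4.1, it equals $|\mathrm{Aut}(A)|\cdot\ell!$ times the number of $\ell$-cliques of $G$. So $2^{|A|}$ oracle calls, all with pattern $A$, suffice to count these cliques. ∎

## 6 Complexity classification for IndSub

### Proof of Main Theorem 3: upper bounds

If $\rho^*(\mathcal H)=\sup_{H\in\mathcal H}\rho^*(H)$ is finite, then the induced copies of $H\in\mathcal H$ in a host of size $M$ can be counted in time $f(H)\cdot M^{\rho^*(\mathcal H)+O(1)}$ [BBDRW25]. In particular, their existence can be decided in this time. ∎

### Proof of Main Theorem 3: lower bounds

A hypergraph host may contain edges larger than every edge of the pattern. This allows a direct construction.

**Lemma 6.1.** *Let $H=(V,E)$ be a hypergraph, and let $2\le\ell\le\rho^*(H)/2$. From $H$, $\ell$, and an $n$-vertex graph $G$, one can compute in time $f(H)\cdot n^5$ a hypergraph $F$ that has an induced copy of $H$ if and only if $G$ has an $\ell$-clique.*

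*Proof.* Let $\eta$ be an optimal fractional independent set. Grouping the vertices greedily gives more than $(\rho^*(H)-1)/2\ge\ell-1/2$ disjoint sets with $\eta$-weight in $[1,2)$. Choose $\ell$ of them, $X_1,\dots,X_\ell$. Put $|D_v|=\lceil n^{\eta(v)}\rceil$ on their union and $|D_v|=1$ elsewhere. For each $i$, fix an injective encoding of $V(G)$ in $D_{X_i}$.

Let $r$ be the largest size of an edge of $H$, and let $E_r$ be the set of edges of that size. If $H$ has no edges, put $r=0$ and $E_r=\{\varnothing\}$. Fix $e_0\in E_r$. The vertices of $F$ are the clones, and its edges are of three types:

1. the sets $\hat\beta(e)$, for $e\in E$ and $\beta\in D_e$;
2. the sets $\hat\beta(e)\cup\{x,y\}$, for $e\in E_r$, $\beta\in D_e$, and distinct clones $x,y$ of one vertex;
3. the sets $\hat\beta(S)$, for $S=e_0\cup X_i\cup X_j$ with $i<j$, and for those $\beta\in D_S$ whose restrictions to $X_i$ and $X_j$ do not encode two adjacent vertices of $G$.

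Up to a factor depending on $H$, there are at most $n$, $n^3$, and $n^5$ edges of the three types, respectively.

Edges of type 2 have more than $r$ vertices, since $\hat\beta(e)$ cannot contain both $x$ and $y$. Edges of type 3 also have more than $r$ vertices, since $\eta(X_i\cup X_j)\ge2>\eta(e_0)$.

Suppose that $\alpha\in D_V$ encodes an ordered $\ell$-clique. Then $\hat\alpha(V)$ contains no edge of type 2 or 3, so it induces a copy of $H$.

Conversely, suppose that $F[U]\cong H$. Then $U$ contains no edge with more than $r$ vertices. It also contains a set $\hat\beta(e)$ with $e\in E_r$. This is trivial if $r=0$, and otherwise $F[U]$ has an edge of size $r$, which must be of type 1.

As $U$ contains no edge of type 2, it contains at most one clone of each vertex. Since $|U|=|V|$, we get $U=\hat\alpha(V)$ for some $\alpha\in D_V$. As $U$ contains no edge of type 3, the groups $X_1,\dots,X_\ell$ encode pairwise adjacent vertices of $G$. ∎

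If $\rho^*$ is unbounded on $\mathcal H$, then for a given $\ell\ge2$ we enumerate $\mathcal H$ until some $H$ with $\rho^*(H)\ge2\ell$ appears. Lemma 6.1 then reduces Clique to $\mathrm{IndSub}(\mathcal H)$, which completes the proof of Main Theorem 3. ∎
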